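\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bV}{\overline{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Blowup for Granular Media]{Finite-Time Blowup and the Sharp Regularity Threshold for the Kinetic Equation of Granular Media}
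\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the blowup problem for the spatially inhomogeneous kinetic equation of one-dimensional granular media with interaction potential $|v|^\gamma/\gamma$, $\gamma>1$. All smooth, compactly supported data generate global smooth solutions if and only if $\gamma\ge4$. In particular, the model of McNamara--Young and Benedetto--Caglioti--Pulvirenti ($\gamma=3$) develops infinite density in finite time. This happens for arbitrarily small mass, and for a set of data which is dense in $L^1$. The mechanism is an attractive force that a fast beam induces inside a thin cluster. Our main tool comes from the theory of the Euler Alignment system: the force is integrated once along particle trajectories. Blowup for $\gamma<4$ persists in every dimension.
\end{abstract}

\maketitle

\section{The Granular Kinetic Equation and its Singularities}

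This paper concerns the following kinetic equation on the line:
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
&\p_tf+v\,\p_xf+\p_v(F[f]f)=0,\qquad (x,v)\in\R^2,\\
&F[f](x,v,t)=\kappa\int_\R|w-v|^{\gamma-2}(w-v)f(x,w,t)\dd w,\\
&f(x,v,0)=f_0(x,v)\ge0,\qquad \iint f_0\dd x\dd v=M_0.
\end{aligned}\right.
\end{equation}
The unknown $f$ is the distribution of grains in position and velocity, and $\rho=\int f\dd v$ is their spatial density. The force $F[f]$ is a friction between grains at the same location, with exponent $\gamma>1$. We absorb the constant $\kappa>0$ into $f$ and take $\kappa=1$.

A datum $f_0$ is \emph{admissible} if it is nonnegative and belongs to $C_c^\infty(\R^2)$. It generates a unique smooth solution on a maximal interval $[0,T^*)$; see Proposition \ref{p:local}. The question is whether $T^*$ can be finite.

\subsection{Features of the Equation}

\subsubsection{Inelastic Collapse and the Blowup Problem}
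With $\gamma=3$, equation \eqref{e:main} was derived by McNamara and Young \cite{MY} and by Benedetto, Caglioti, and Pulvirenti \cite{BCP}. It is the formal limit of $N$ point particles with restitution coefficient $1-2\varepsilon$, as $N\to\infty$ with $N\varepsilon$ fixed. Other exponents arise when the restitution depends on the impact speed \cite{Toscani}. We refer to \cite{Villani} for a survey. The particles can undergo infinitely many collisions in finite time, which is known as inelastic collapse. On the other hand, for $\gamma\ge2$ the spatially homogeneous solutions of \eqref{e:main} concentrate only as $t\to\infty$.

For the inhomogeneous equation, \cite{BCP} gives local existence, and global existence when the coupling is small in terms of the datum. Agueh \cite{Agueh} constructed local weak solutions in all dimensions. Agueh, Carlier, and Illner \cite{ACI} bounded $\iint f\log f$ globally in time, under a hypothesis which for power laws means $\gamma\ge4$. For $\gamma=2$, Agueh and Carlier \cite{AC} built a global theory of measure solutions.

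As for singularities, Benedetto and Caglioti \cite{BC} found a collapsing solution for $\gamma=3$. It is a measure carried by two velocity profiles, so it is singular from the start. More recently, Carrillo, Shu, Wang, and Xu \cite{CSWX} studied the blowup question numerically and heuristically, and constructed a blowup solution of infinite mass. To our knowledge, it has remained open for every $\gamma>2$, and in particular for the original model, whether smooth data of finite mass can blow up.

\subsubsection{Integration Along Trajectories and the Quantity $e$}
Our starting point is the treatment of the unidirectional Euler Alignment system by Lear, Leslie, Shvydkoy, and Tadmor \cite{LLST}, which builds on \cite{CCTT,Leslie}. Along a trajectory, the alignment force is the time derivative of the mass distribution convolved with a primitive of the communication kernel. The momentum equation can therefore be integrated once. Differentiating the resulting first integral in the label gives the entropy $e$, which controls the deformation of the flow map and determines where mass concentrates.

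Equation \eqref{e:main} is an alignment model whose communication kernel is a Dirac mass, with primitive $\frac12\sgn$. For $\gamma=2$, the corresponding first integral is the velocity of a grain plus the mass to its left; this is the quantity used in \cite{AC}. It is not conserved when $\gamma\ne2$. We show that the integration can nevertheless be carried out with controllable errors, and we use it for three purposes. It produces an analog of $e$, and hence a continuation criterion. It bounds the collisions suffered by a single grain. Finally, it determines the state of a fast beam from the amount of mass that the beam has crossed.

\subsubsection{A Cluster in a Beam}
We describe the blowup mechanism heuristically. Let a beam pass from left to right through a thin cluster. The drag on the cluster is the flux of the beam times its relative speed to the power $\gamma-2$. The flux is the same throughout the cluster, while the speed decreases. For $\gamma>2$, the left part of the cluster is thus pushed harder than the right part. The difference depends on the mass between them and not on their distance, exactly as in one-dimensional gravitation. This is a shadowing force of the kind proposed by Le Sage. A related effect, in which one fast inelastic particle confines many slow ones, was observed in \cite{DLK}.

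A cluster with velocity spread $U$ then has width of order $U^2$ and oscillates with period of order $U$. Internal friction lowers the speeds by about $U^{\gamma-2}$ in each period. This suggests $\dot U\approx-U^{\gamma-3}$, so that $U$ vanishes in finite time precisely when $\gamma<4$.

\subsection{Statement of Results}

We first identify the kind of singularity that can occur.

\begin{PROP}\label{p:cont}
Let $\gamma>2$ and let $f_0$ be admissible. If $T^*<\infty$, then
\begin{equation}\label{e:blow}
\lim_{t\uparrow T^*}\|f(t)\|_{L^\infty}=\infty,\qquad \int_0^{T^*}\|\rho(t)\|_{L^\infty}\dd t=\infty.
\end{equation}
\end{PROP}

Our main Theorem answers the blowup question for all exponents.

\begin{THEOREM}[The threshold]\label{t:main}
Let $\gamma>1$.
\begin{itemize}
\item[(i)] If $\gamma\ge4$, then $T^*=\infty$ for every admissible datum, and $\|f(t)\|_{L^\infty}\le Ce^{Ct}$ with $C=C(\gamma,f_0)$.
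\item[(ii)] If $\gamma<4$, then for every $\varepsilon>0$ there is an admissible datum with $M_0<\varepsilon$ and $T^*<\varepsilon$.
\end{itemize}
\end{THEOREM}

Part (ii) is elementary when $\gamma\le2$. In the remaining range it follows from a stronger statement: any nonzero datum can serve as the beam, and the shape of the cluster is irrelevant.

\begin{THEOREM}[Blowup of a cluster in a beam]\label{t:beam}
Let $2<\gamma<4$ and let $h_0$ be admissible. Choose $x_*$ with $h_0(x_*,\cdot)\not\equiv0$, and choose $v_*$ outside the convex hull of the velocities in $\supp h_0$. There is $\mu_0>0$ such that for each $\mu\in(0,\mu_0]$ and $T>0$, the following holds with some $\delta>0$. If $g_0$ is admissible, has mass $\mu$, and is supported within distance $\delta$ of $(x_*,v_*)$, then the solution with datum $f_0=g_0+h_0$ satisfies $T^*\le T$ and \eqref{e:blow}.

In particular, the data with $T^*\le T$ are dense in the nonnegative cone of $L^1(\R^2)$.
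\end{THEOREM}

\begin{REMARK}[Comparison with \cite{BC}]
The equation is invariant under
\begin{equation}\label{e:scale}
f(x,v,t)\mapsto\lambda^{\gamma-1}f(\lambda x,\lambda v,t),
\end{equation}
which multiplies the mass by $\lambda^{\gamma-3}$. Moreover, the particle system cannot collapse if $N\varepsilon$ is below an absolute constant \cite{BC}. Both facts point to $\gamma=3$ as the critical exponent, with a positive critical mass. Theorem \ref{t:main} shows that the kinetic equation has neither feature.
\end{REMARK}

\begin{REMARK}
The proof of Theorem \ref{t:beam} confines the cluster, for as long as the solution is smooth, to a region of phase space that shrinks to a point in finite time. The density may become infinite before that time. We do not claim that a Dirac mass is present at $T^*$ itself.
\end{REMARK}

The blowup does not depend on the dimension being one.

\begin{THEOREM}\label{t:nd}
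Let $n\ge2$ and $1<\gamma<4$. There is a nonnegative $f_0\in C_c^\infty(\R^{2n})$ for which the smooth solution of
\begin{equation}\label{e:nd}
\p_tf+v\cdot\nabla_xf+\diver_v(F[f]f)=0,\qquad F[f]=\int_{\R^n}|w-v|^{\gamma-2}(w-v)f(x,w,t)\dd w,
\end{equation}
has a finite lifespan.
\end{THEOREM}

We make no claim about $\gamma\ge4$ when $n\ge2$.

\subsection{Outline}
Section \ref{s:wp} contains the local theory and the identity that integrates the force along trajectories. There we treat $\gamma\le2$, and then prove Proposition \ref{p:cont} and Theorem \ref{t:main}(i). In Section \ref{s:collapse} we compute the force exerted by the beam and construct two Lyapunov functionals for the cluster. This proves Theorem \ref{t:beam} and completes Theorem \ref{t:main}. Section \ref{s:nd} is devoted to Theorem \ref{t:nd}.

\section{Wellposedness and Continuation of Smooth Solutions}\label{s:wp}

\subsection{Local Solutions and their Trajectories}

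Exchanging $v$ and $w$ gives, for $g=g(v)\ge0$,
\begin{equation}\label{e:sym}
\int\phi\,F[g]\,g\dd v=-\frac12\iint(\phi(v)-\phi(w))(v-w)|v-w|^{\gamma-2}g(v)g(w)\dd v\dd w.
\end{equation}
This expression vanishes if $\phi$ is constant and is nonpositive if $\phi$ is nondecreasing. Its modulus is at most $\frac12\mathrm{Lip}(\phi)\iint|v-w|^\gamma g(v)g(w)\dd v\dd w$.

The local theory is standard (compare \cite{BCP}). Solutions are understood to be nonnegative, with compact support on compact time intervals.

\begin{PROP}\label{p:local}
Let $\gamma>1$, and let $f_0$ be admissible and supported in $\R\times I$, where $I$ is a compact interval. There is a unique maximal solution $f\in C^\infty(\R^2\times[0,T^*))$, and it is supported in $\R\times I$. If $T^*<\infty$, then $\|f(t)\|_{W^{1,\infty}}$ is unbounded.
\end{PROP}

\begin{proof}
Write $|\cdot|_k$ for the norm of $W^{k,\infty}(\R\times I)$. The kernel $|z|^{\gamma-2}z$ and its derivative are locally integrable, so $|F[f]|_k+|\p_vF[f]|_k\le C|f|_k$. Put $f^0=f_0$, and let $f^{j+1}$ solve the linear equation with force $F[f^j]$ and datum $f_0$. This force never points out of the strip, so the iterates are nonnegative and supported in it. Differentiating the equation and using the Gagliardo--Nirenberg inequalities, we get
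\[
\ddt|f^{j+1}|_k\le C_k\big[(1+|f^j|_1)|f^{j+1}|_k+|f^j|_k|f^{j+1}|_1\big],\qquad k\ge1.
\]
The case $k=1$ bounds $|f^j|_1$ uniformly in $j$, on a time interval determined by $\gamma$, $I$, and $|f_0|_1$. For $k\ge2$ the inequality is then linear and gives uniform bounds on the same interval. Finally,
\[
\ddt|f^{j+1}-f^j|_0\le C\big(|f^{j+1}-f^j|_0+|f^j-f^{j-1}|_0\big),
\]
so the iterates converge. The same estimate gives uniqueness. The last assertion follows from the dependence of the existence time on $|f_0|_1$.
\end{proof}

The trajectories $(X,V)(\alpha,t)$ solve $\dot X=V$, $\dot V=F[f](X,V,t)$, and start at $\alpha\in\R^2$. Along them,
\begin{equation}\label{e:Lambda}
f(X,V,t)=f_0(\alpha)e^{\Lambda(\alpha,t)},\qquad
\Lambda=(\gamma-1)\int_0^t\!\!\int|V-w|^{\gamma-2}f(X,w,s)\dd w\dd s,
\end{equation}
and the flow map has Jacobian $e^{-\Lambda}$. We will often maximize a $C^1$ function over a compact set transported by the flow. Such a maximum is locally Lipschitz in time. At almost every time, its derivative equals the derivative along any maximizing trajectory.

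\subsection{The Crossing Identity}

The following Lemma is our version of the integration in \cite{LLST}.

\begin{LEMMA}\label{l:cross}
Let $g$ be a smooth, compactly supported solution of $\p_tg+v\p_xg+\p_v(Bg)=0$. Let $(X,V)$ be a $C^1$ curve with $\dot X=V$, and let $\psi\in C^1(\R)$. Then
\begin{equation}\label{e:cross}
\begin{split}
\ddt\,\frac12\iint&\sgn(X-y)\psi(V-w)g(y,w)\dd y\dd w=\int(V-w)\psi(V-w)g(X,w)\dd w\\
&+\frac12\iint\sgn(X-y)\psi'(V-w)\big(\dot V-B(y,w)\big)g(y,w)\dd y\dd w.
\end{split}
\end{equation}
In particular, the mass $m(x,t)=\iint_{y<x}g\dd y\dd w$ satisfies
\begin{equation}\label{e:mdot}
\ddt m(X,t)=\int(V-w)g(X,w)\dd w.
\end{equation}
\end{LEMMA}

\begin{proof}
Insert the equation for $g$, integrate by parts, and use $(V\p_X+w\p_y)\frac12\sgn(X-y)=(V-w)\delta_0(X-y)$. The choice $\psi=1$ gives \eqref{e:mdot}.
\end{proof}

For $\psi(z)=z$, the integral of this functional over all trajectories is the interaction potential of Bony \cite{Bony} and Cercignani \cite{Cercignani}. Potentials of this type were applied to granular models in \cite{ACI,JR}.

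In the rest of this section, $m$ is the mass of $f$ to the left of $x$.

\begin{proof}[Proof of Theorem \ref{t:main}(ii) for $1<\gamma\le2$]
Take $0\le\rho_0\in C_c^\infty(\R)$ of mass $M_0\in(0,\frac12]$, and a smooth probability density $\chi$ supported in $[M_0/3,2M_0/3]$. Set $f_0=\rho_0(x)\chi(v+\int_{-\infty}^x\rho_0)$. All velocity differences in the support are less than $1$, and they remain so. By \eqref{e:mdot},
\[
\ddt(V+m)=\int(V-w)\big(1-|V-w|^{\gamma-2}\big)f(X,w)\dd w.
\]
At a maximum of $v+m$ over the support, only $w\le V$ contribute, so the right side is nonpositive. At a minimum it is nonnegative. Thus $M_0/3\le v+m\le2M_0/3$ on $\supp f(t)$. At the leftmost points of the support, $m=0$ and $v\ge M_0/3$. At the rightmost points, $m=M_0$ and $v\le-M_0/3$. Hence $T^*\le3\diam(\supp\rho_0)/(2M_0)$, which can be made arbitrarily small for each $M_0$.
\end{proof}

\subsection{Deformation Bounds and Proof of Proposition \ref{p:cont}}

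By \eqref{e:Lambda}, the norm $\|f(t)\|_{L^\infty}$ is nondecreasing and is at most $\|f_0\|_{L^\infty}\exp(C\int_0^t\|\rho\|_{L^\infty}\dd s)$. It therefore suffices to assume that $T^*<\infty$ and that $f$ is bounded, and to prove that $\nabla f$ is bounded. Below, $O(1)$ denotes a function bounded on $\R\times I\times[0,T^*)$.

Write $F=F[f]$ and $D=\p_t+v\p_x+F\p_v$, and let $*$ denote convolution in $v$. Note that $\p_vF=O(1)$. If $k(z)$ is positively homogeneous of degree greater than $-1$, then
\begin{align*}
D(k*f)&=\int k(v-w)\Big[(v-w)\p_xf(w)+\p_w\big((F(v)-F(w))f(w)\big)\Big]\dd w\\
&=\p_x\big((zk)*f\big)+\int_{w\ne v}k'(v-w)(F(v)-F(w))f(w)\dd w.
\end{align*}
There is no boundary term at $w=v$, since $zk(z)\to0$ as $z\to0$. The last integral is $O(1)$, because $zk'(z)$ is locally integrable. We apply this to the bounded functions
\[
a_1=|z|^{\gamma-2}*f,\qquad a_2=\big(\sgn(z)|z|^{\gamma-3}\big)*f,
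\]
and obtain
\begin{equation}\label{e:exact}
\p_xF=-Da_1+O(1),\qquad \p_xa_1=Da_2+O(1),\qquad \p_va_1=(\gamma-2)a_2=O(1).
\end{equation}

Let $\p$ be a derivative in the label $\alpha\in\supp f_0$, and define
\[
e=\p V+a_1(X,V,t)\,\p X.
\]
Since $\p\dot X=\p V$ and $\p\dot V=\p_xF\,\p X+\p_vF\,\p V$, the first identity in \eqref{e:exact} gives
\[
|\p\dot X|+|\dot e|\le C(|\p X|+|e|).
\]
So $\p X$ and $\p V$ are bounded. The other two identities give
\[
\ddt\big(\p\Lambda-(\gamma-1)a_2\,\p X\big)=O(|\p X|+|\p V|),
\]
so $\p\Lambda$ is bounded too. The Jacobian $e^{-\Lambda}$ is bounded below, and hence the inverse flow has bounded gradient. Now \eqref{e:Lambda} shows that $\nabla f$ is bounded, contrary to Proposition \ref{p:local}. \qed

\subsection{Global Solutions and Proof of Theorem \ref{t:main}(i)}

Let $\gamma\ge4$, and let $|v|\le R$ on $\supp f_0$. Along a trajectory in the support, put
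\[
b=\frac12\iint\sgn(X-y)(V-w)f\dd y\dd w,\qquad Q=\int(V-w)^2f(X,w)\dd w.
\]
Then $|b|\le RM_0$. From \eqref{e:cross}, \eqref{e:sym}, and the definitions of $F$ and $\Lambda$,
\begin{equation}\label{e:bony}
\dot b=Q+\big(m-\tfrac12M_0\big)\dot V,\qquad |\dot V|\le(2R)^{\gamma-3}Q,\qquad 0\le\dot\Lambda\le(\gamma-1)(2R)^{\gamma-4}Q.
\end{equation}

\textbf{Step 1}: \textit{Short intervals carry little mass.} This step is the entropy bound of \cite{ACI} in Lagrangian form. Integrate the first relation of \eqref{e:bony} against $f_0\dd\alpha$. The last term drops out by \eqref{e:sym}, so $\int f_0\int_0^tQ\dd s\dd\alpha\le2RM_0^2$. Consequently $\int\Lambda f_0\dd\alpha\le C_0$, uniformly in $t<T^*$. Splitting the labels according to whether $\Lambda>L$, we find for every interval $J$ and $L>0$ that
\[
\int_J\rho(x,t)\dd x\le\frac{C_0}L+2R|J|e^L\|f_0\|_{L^\infty}.
\]
Hence there is $\tau>0$, independent of time, such that every interval of length $4R\tau$ carries mass at most $\frac12(2R)^{3-\gamma}$.

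\textbf{Step 2}: \textit{A bound along each trajectory.} Fix a trajectory and a time $t_0$, and let $m_0$ be the value of $m$ on it at $t_0$. A grain that crosses this trajectory during $[t_0,t_0+\tau]$ lies within $2R\tau$ of it at time $t_0$. Therefore $|m-m_0|\le\frac12(2R)^{3-\gamma}$ on $[t_0,t_0+\tau]\cap[0,T^*)$. On this interval \eqref{e:bony} yields
\[
\ddt\Big(b-\big(m_0-\tfrac12M_0\big)V\Big)=Q+(m-m_0)\dot V\ge\tfrac12Q,
\]
and the integral of $Q$ over it is at most $6RM_0$. Summing over consecutive intervals gives $\Lambda\le C(1+t)$. The conclusion follows from \eqref{e:Lambda} and Proposition \ref{p:cont}. \qed

\section{Concentration of a Cluster in a Beam}\label{s:collapse}

\subsection{The Bootstrap Hypotheses}

Assume the hypotheses of Theorem \ref{t:beam}. After a translation, a Galilean transformation, possibly a reflection, and a rescaling \eqref{e:scale}, we have
\[
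(x_*,v_*)=(0,0),\qquad \supp h_0\subset\R\times[6,R].
\]
Set $\mu_0=(R+3)^{1-\gamma}$ and fix $\mu\in(0,\mu_0]$. Choose $\theta=\theta(\gamma)\in(0,\frac13)$ such that
\[
q:=4-3\theta>\max\{\gamma,3\}.
\]
This is the only place where we need $\gamma<4$. For $0\le t<T$ define
\[
U(t)=\big(\theta(T-t)\big)^{1/\theta},\qquad \sigma=U^{-2\theta},\qquad\text{so that}\qquad \dot U=-U^{1-\theta},\quad \dot\sigma=2\theta U^{-3\theta}.
\]
In this section, the constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $\gamma$, $h_0$, and $\mu$. We may decrease $T$, so we assume that $T$, and with it $U$, is small in terms of these constants. The number $\delta<T/2$ is chosen last.

Let $h^\circ$ be the solution of \eqref{e:main} with datum $h_0$ alone. Its velocities lie in $[6,R]$, and for $T$ small,
\begin{equation}\label{e:free}
\|h^\circ\|_{C^1(\R^2\times[0,T])}\le C,\qquad \int h^\circ(x,w,t)\dd w\ge c\quad\text{for }|x|\le2T,\ t\le T.
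\end{equation}

Write $f=g+h$, where the \emph{cluster} $g$ and the \emph{beam} $h$ solve the linear equation with force $F[f]=F[g]+F[h]$ and data $g_0$ and $h_0$. From now on, $m(x,t)\in[0,\mu]$ is the mass \emph{of the cluster} to the left of $x$. We use the notation
\[
\av{\phi}=\iint\phi\,g\dd x\dd v,\qquad \bX=\frac{\av x}\mu,\qquad \bV=\frac{\av v}\mu,\qquad \xi=x-\bX,\qquad \eta=v-\bV.
\]
Thus $\av\xi=\av\eta=0$. Since $\p_xm=\int g\dd v$, we also have
\begin{equation}\label{e:uniform}
\av{\phi(m)}=\int_0^\mu\phi(m)\dd m.
\end{equation}

The bootstrap hypotheses are
\begin{align}
&\eta^2+|\xi|\le U^2\quad\text{on }\supp g(t),\label{e:B1}\\
&E:=\av{\eta^2+|\xi|}\le U^4,\label{e:B2}\\
&|v|\le1\ \text{ on }\supp g(t),\qquad v\ge4\ \text{ on }\supp h(t).\label{e:B3}
\end{align}
The first two involve different scales: the bulk of the cluster is required to be much smaller than the region allowed for its support. In particular,
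\begin{equation}\label{e:mean}
\av{|\eta|}\le(\mu E)^{1/2}\le CU^2.
\end{equation}
For small $\delta$, the hypotheses hold strictly at $t=0$. We assume that they hold on $[0,t_1]$, where $t_1<\min\{T,T^*\}$, and we show that they hold strictly there.

\subsection{The Force Exerted by the Beam}

\subsubsection{Preliminary Bounds}

\begin{LEMMA}\label{l:basic}
On $[0,t_1]$ we have $5\le v\le R$ on $\supp h$, and $|v|\le\delta+Ct$ on $\supp g$. Furthermore, $\|h\|_{L^\infty}+|\dot\bV|\le C$.
\end{LEMMA}

\begin{proof}
The bound $v\le R$ is part of Proposition \ref{p:local}. Let $(X,W)$ be a trajectory in $\supp h$. Cluster velocities satisfy $3\le W-v\le R+1$, so by \eqref{e:mdot},
\[
\ddt\Big(W+\frac m{\mu_0}\Big)=F[h]+\int(W-v)\Big(\frac1{\mu_0}-(W-v)^{\gamma-2}\Big)g\dd v\ge F[h].
\]
At a minimum of $v+m/\mu_0$ over $\supp h$, the velocity is the smallest beam velocity at that position, and so $F[h]\ge0$. The minimum is thus at least $6$, whence $W\ge5$.

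Along the same trajectories, $\dot m\ge0$ and $\dot\Lambda\le C\|h\|_{L^\infty}+C\dot m$. This gives $\|h(t)\|_{L^\infty}\le C\exp(C\int_0^t\|h\|_{L^\infty}\dd s)$, so $h\le C$ if $T$ is small. Therefore $F[h]$ and $\p_vF[h]$ are bounded for $|v|\le R+2$. The force $F[g]$ does not increase the maximum of $|v|$ on $\supp g$, and $\mu\dot\bV=\av{F[h]}$ by \eqref{e:sym}. The remaining claims follow.
\end{proof}

The Lemma shows that \eqref{e:B3} holds strictly. It also gives
\begin{equation}\label{e:layer}
\eta^2+|\xi|\le C\delta\ \text{ on }\supp g(t),\qquad E(t)\le C\delta,\qquad\text{for }t\le\min\{\delta,t_1\}.
\end{equation}
Thus \eqref{e:B1} and \eqref{e:B2} hold strictly at these times if $\delta$ is small. We may assume that $t_1>\delta$ and restrict attention to $[\delta,t_1]$.

\subsubsection{The Shadowing Force}

\begin{LEMMA}\label{l:shadow}
There is a $C^1$ function $G$ on $[0,\mu]\times[\delta,t_1]$ with $-C\le\p_mG\le-c$ and $|\p_tG|\le C$, such that
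\[
F[h](x,v,t)=G(m(x,t),t)+O(|\eta|+U^2)\qquad\text{on }\supp g(t).
\]
\end{LEMMA}

\begin{proof}
\textbf{Step 1}: \textit{The upstream beam is undisturbed.} Let $Y(t)$ be the smallest $x$-coordinate in $\supp g(t)$. By \eqref{e:B3}, $Y$ is $1$-Lipschitz. In the region $x<Y(t)$, the difference $u=h-h^\circ$ satisfies
\[
\p_tu+v\p_xu+\p_v(F[h]u)=-\p_v(F[u]h^\circ).
\]
It is supported in $v\ge4$, so the flux of $|u|$ through $x=Y(t)$ is outgoing. Hence
\begin{equation}\label{e:L1}
\ddt\iint_{x<Y}|u|\dd x\dd v\le C\iint_{x<Y}|u|\dd x\dd v.
\end{equation}
Since $u$ vanishes initially, $h=h^\circ$ for $x\le Y(t)$.

\textbf{Step 2}: \textit{The model profile.} Regarding $t$ as a parameter, define $H(z,m,t)$ for $z>0$ and $0\le m\le\mu$ by
\begin{equation}\label{e:H}
z\,\p_mH=\p_z(z^{\gamma-1}H),\qquad H(z,0,t)=h^\circ(\bX(t),\bV(t)+z,t).
\end{equation}
The function $z^{\gamma-1}H$ is transported along the curves $\mathrm dz/\mathrm dm=-z^{\gamma-2}$. Those that start in the support move by at most $1$, because $\mu\le\mu_0$. Thus $H$ is supported where $5\le\bV+z\le R$. Its $C^1$ norm in $(z,m,t)$ is at most $C$, by \eqref{e:free} and Lemma \ref{l:basic}. The flux $\int zH\dd z$ is independent of $m$, and it is at least $c$ by \eqref{e:free}. Put $G=\int z^{\gamma-1}H\dd z$. Then $|\p_tG|\le C$, and
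\[
\p_mG=\int z^{\gamma-2}\p_z(z^{\gamma-1}H)\dd z=-(\gamma-2)\int z^{2\gamma-4}H\dd z\in[-C,-c].
\]
The sign comes from the assumption $\gamma>2$.

\textbf{Step 3}: \textit{Passage through the cluster.} Fix $t\in[\delta,t_1]$, a position $x$ in the projection of $\supp g(t)$, and $w\in[4,R]$. In this step and the next, $U$ and $\bV$ are evaluated at $t$. Follow the trajectory $(X(\tau),W(\tau))$ of the full flow backward from $(x,w)$ at time $t$, until it meets the curve $Y$.

As long as $W\in[3,R+2]$, the distance $X-Y$ decreases at rate at least $2$ in backward time, and $m(\tau)=m(X(\tau),\tau)$ is monotone. Since $x-Y(t)\le2U^2$, the elapsed time is at most $U^2$. During this time $F[h]$ changes $W$ by $O(U^2)$. By \eqref{e:mdot}, $F[g]$ raises $W$ (going backward) by at most $(R+3)^{\gamma-2}\mu\le1$. So $W$ does remain in $[3,R+2]$. The meeting takes place at a time $s\ge0$, since $x-3t\le\delta-2t\le-\delta\le Y(0)$. We have $t-s\le U^2$, $m(s)=0$, and $U(s)\le2U$.

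The error in replacing the cluster velocities by $\bV$ is measured by
\[
j(\tau)=\int|v-\bV|\,(W(\tau)-v)\,g(X(\tau),v,\tau)\dd v\ge0.
\]
By \eqref{e:sym} with $\phi=\sgn(v-\bV)$ and the bound on $F[h]$,
\[
\frac{\mathrm d}{\mathrm d\tau}\iint_{y>X(\tau)}|v-\bV|\,g\dd y\dd v\le-j+C.
\]
Using \eqref{e:mean} at time $s$, and $|\bV(s)-\bV|\le CU^2$, we conclude that
\begin{equation}\label{e:j}
\int_s^t(1+j)\dd\tau\le CU^2.
\end{equation}

\textbf{Step 4}: \textit{Comparison with the model.} Put $Z=W-\bV\in[2,R+3]$. For $a\in\{\gamma-1,\gamma-2\}$, formula \eqref{e:mdot} gives
\[
\int(W-v)^ag(X,v,\tau)\dd v=Z^{a-1}\dot m+O(j).
\]
Therefore, along the trajectory,
\[
\dot Z=-Z^{\gamma-2}\dot m+O(1+j),\qquad \frac{\mathrm dh}{\mathrm d\tau}=\big((\gamma-1)Z^{\gamma-3}\dot m+O(1+j)\big)h.
\]
The terms containing $\dot m$ cancel when we differentiate either $Z^{\gamma-1}h(X,W,\tau)$ or $Z^{\gamma-1}H(Z,m(\tau),t)$ in $\tau$. Both derivatives are thus $O(1+j)$. At $\tau=s$, Step 1 and \eqref{e:free} give
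\[
h(X(s),W(s),s)-H(Z(s),0,t)=h^\circ(X(s),W(s),s)-h^\circ(\bX(t),W(s),t)=O(U^2).
\]
It now follows from \eqref{e:j} that
\[
h(x,w,t)=H(w-\bV,m(x,t),t)+O(U^2),\qquad w\in[4,R].
\]
Both $h$ and $H$ vanish for other $w$. Integrating against $(w-\bV)^{\gamma-1}$ yields $F[h](x,\bV,t)=G+O(U^2)$. The bound on $\p_vF[h]$ completes the proof.
\end{proof}

\subsection{Contraction Estimates for the Cluster}

We now regard $g$ and $m$ as functions of $(\xi,\eta,t)$. Define
\[
K(m,t)=\frac1\mu\int_0^\mu G(m',t)\dd m'-G(m,t),
\]
so that
\begin{equation}\label{e:K}
c\le\p_mK\le C,\qquad |\p_tK|\le C,\qquad \int_0^\mu K\dd m=0.
\end{equation}
Lemma \ref{l:shadow}, \eqref{e:uniform}, and \eqref{e:mean} give $\dot\bV=\frac1\mu\int_0^\mu G\dd m+O(U^2)$. The trajectories of the cluster therefore obey
\begin{equation}\label{e:core}
\dot\xi=\eta,\qquad \dot\eta=F[g]-K(m,t)+r,\qquad |r|\le C(|\eta|+U^2)\le CU.
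\end{equation}
In these variables $\p_tm=-\int\eta g\dd\eta$. We denote the local and total dissipation by
\[
d(\xi,\eta,t)=\int|\eta-\eta'|^\gamma g(\xi,\eta',t)\dd\eta',\qquad \cD=\av d.
\]

\subsubsection{An Interaction Potential}
The dissipation only sees velocity differences at a common position. To reach all velocity differences, we use Lemma \ref{l:cross} with $\psi(z)=|z|^{q-2}z$. Set
\[
P(\xi,\eta,t)=\frac12\iint\sgn(\xi-\xi')\,\psi(\eta-\eta')\,g'\dd\xi'\dd\eta',
\]
where $g'$, and likewise $m'$ and $K'$ below, denotes the value at $(\xi',\eta')$. Since $q>3$, for $|\eta|\le U$ we have
\begin{equation}\label{e:Psize}
|P|\le CU^{q-3}(\eta^2+E),\qquad |\p_\eta^2P|\le CU^{q-3}.
\end{equation}

\begin{LEMMA}\label{l:P}
On $[\delta,t_1]$ we have
\begin{equation}\label{e:Pmean}
\ddt\av P\le\tfrac14\cD-cU^{-3\theta}\av{\eta^2},
\end{equation}
and along every trajectory of the cluster,
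\begin{equation}\label{e:Ppoint}
\dot P\le\p_\eta P\,F[g]+\tfrac14d+\tfrac14\cD-cU^{-3\theta}\eta^2+CU^2.
\end{equation}
\end{LEMMA}

\begin{proof}
Let $p=q-2\in(1,2)$, and put
\[
N=\iint|\eta-\eta'|^pg'\dd\xi'\dd\eta',\qquad A=\iint|m-m'|\,|\eta-\eta'|^pg'\dd\xi'\dd\eta'.
\]
Insert \eqref{e:core} into \eqref{e:cross}. The crossing term is at most $(2U)^{q-\gamma}d$. The friction at $(\xi,\eta)$ contributes $\p_\eta P\,F[g]$. The friction at $(\xi',\eta')$ contributes at most $CU^{q-3}\cD$, by \eqref{e:sym} applied at each $\xi'$ with $\phi=\psi'(\eta-\cdot)$. The force $K$ contributes at most $-cA$, since $\sgn(\xi-\xi')(K-K')\ge c|m-m'|$. The remainder $r$ contributes at most $CUN$. Altogether,
\begin{equation}\label{e:Pdot}
\dot P\le\p_\eta P\,F[g]+CU^{q-\gamma}d+CU^{q-3}\cD-cA+CUN.
\end{equation}

We next compare $\av A$ with $\av N$. Given two points of the cluster, consider the points $(\xi'',\eta'')$ with $|m-m''|\ge\mu/8$ and $|m'-m''|\ge\mu/8$. They have mass at least $\mu/2$, by \eqref{e:uniform}. Integrating the inequality $|\eta-\eta'|^p\le2|\eta-\eta''|^p+2|\eta'-\eta''|^p$ over them gives
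\[
\frac{\mu^2}{16}|\eta-\eta'|^p\le2A(\xi,\eta)+2A(\xi',\eta').
\]
Hence $\av A\ge c\av N$. By Jensen's inequality and \eqref{e:B1}, $N\ge\mu|\eta|^p\ge\mu U^{-3\theta}\eta^2$ on $\supp g$. Also, $|\av{\p_\eta P\,F[g]}|\le CU^{q-3}\cD$ by \eqref{e:sym} and \eqref{e:Psize}. As $U$ is small, integrating \eqref{e:Pdot} against $g$ proves \eqref{e:Pmean}.

For the pointwise bound, use $|\eta-\eta'|^p\ge\frac12|\eta|^p-|\eta'|^p$, $\int_0^\mu|m-m'|\dd m'\ge\mu^2/4$, and \eqref{e:mean}. These give $A\ge cU^{-3\theta}\eta^2-CU^2$. Finally $UN\le CU^{q-1}\le CU^2$, and \eqref{e:Ppoint} follows from \eqref{e:Pdot}.
\end{proof}

\subsubsection{The Bulk of the Cluster}
Put $\Gamma(m,t)=-\int_0^mK(m',t)\dd m'$. By \eqref{e:K}, $\Gamma$ vanishes at $m=0$ and $m=\mu$, and
\[
\Gamma\asymp m(\mu-m),\qquad |\p_t\Gamma|\le Cm(\mu-m).
\]
The integral $\int m(\mu-m)\dd\xi$ is half the integral of $|\xi-\xi'|$ against $gg'$. Since $\av\xi=0$, the potential energy satisfies
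\[
\cW:=\int\Gamma(m(\xi,t),t)\dd\xi\asymp\av{|\xi|}.
\]
In the manner of hypocoercivity arguments \cite{Hypo}, we add small mixed terms to the energy:
\[
\cE=\tfrac12\av{\eta^2}+\cW+\av P+\sigma\av{\xi\eta}.
\]
The last two terms are $O(U^{q-3}E)$ and $O(U^{1-2\theta}E)$, so $\cE\asymp E$.

\begin{LEMMA}\label{l:bulk}
On $[\delta,t_1]$ we have $\dot\cE\le-\frac14\cD-c\sigma E+CU^4$.
\end{LEMMA}

\begin{proof}
By \eqref{e:core}, \eqref{e:sym}, and the formula for $\p_tm$,
\[
\ddt\tfrac12\av{\eta^2}=-\tfrac12\cD-\av{K\eta}+\av{r\eta},\qquad \dot\cW=\av{K\eta}+O(\cW).
\]
Both $\av{r\eta}$ and $\cW$ are $O(U^4)$, by \eqref{e:B2} and \eqref{e:mean}. Next, $\av{\xi F[g]}=0$ and $\av{\xi K}=-\int\xi\,\p_\xi[\Gamma(m,t)]\dd\xi=\cW$. Thus
\[
\ddt\av{\xi\eta}=\av{\eta^2}-\cW+\av{\xi r}\le\av{\eta^2}-\tfrac12\cW.
\]
Moreover, $|\dot\sigma\av{\xi\eta}|\le CU^{1-3\theta}E\le CU^4$. Combining these estimates with \eqref{e:Pmean}, we get
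\[
\dot\cE\le-\tfrac14\cD-(cU^{-3\theta}-\sigma)\av{\eta^2}-\tfrac12\sigma\cW+CU^4.
\]
The claim follows, since $cU^{-3\theta}\ge2\sigma$ for small $U$.
\end{proof}

\subsubsection{The Outermost Grains}
Let $\Phi(\xi,t)=\int_0^\xi K(m(y,t),t)\dd y$. This function is convex in $\xi$ and vanishes at $0$, so $\xi K\ge\Phi$. By \eqref{e:K}, we have $c-C(\mu-m)\le K\le-c+Cm$. Since $\int_0^\infty(\mu-m)\dd\xi+\int_{-\infty}^0m\dd\xi=\av{|\xi|}\le U^4$, it follows that
\begin{equation}\label{e:Phi}
c|\xi|-CU^4\le\Phi\le C|\xi|.
\end{equation}
On $\supp g$ we also have $|\p_t\Phi|\le C|\xi|+C\av{|\eta|}\le CU^2$. Define
\[
\Psi=\tfrac12\eta^2+\Phi+P+\sigma\xi\eta,\qquad S(t)=\cE(t)+\max_{\supp g(t)}\Psi.
\]
For $|\eta|\le U$, the bounds \eqref{e:Psize} and \eqref{e:Phi} give
\begin{equation}\label{e:Psi}
c(\eta^2+|\xi|)-CU^4\le\Psi\le C(\eta^2+|\xi|)+CU^4,\qquad \p_\eta^2\Psi\ge\tfrac12.
\end{equation}

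\begin{LEMMA}\label{l:sup}
Almost everywhere on $[\delta,t_1]$ we have $\dot S\le-c\sigma S+CU^2$.
\end{LEMMA}

\begin{proof}
Along a trajectory of the cluster,
\[
\dot\Psi=(\eta+\sigma\xi)F[g]+\dot P+\sigma(\eta^2-\xi K)+\big[\eta r+\p_t\Phi+\sigma\xi r+\dot\sigma\xi\eta\big].
\]
The bracket is $O(U^2)$, by \eqref{e:B1} and $3\theta<1$. Using \eqref{e:Ppoint} and \eqref{e:Phi}, we obtain
\begin{equation}\label{e:Psidot}
\dot\Psi\le\p_\eta\Psi\,F[g]+\tfrac14d+\tfrac14\cD-c\sigma(\eta^2+|\xi|)+CU^2.
\end{equation}
Suppose that $(\xi,\eta)$ maximizes $\Psi$ over $\supp g(t)$. For every $(\xi,\eta')$ in the support, the convexity in \eqref{e:Psi} gives
\[
\p_\eta\Psi(\xi,\eta)(\eta'-\eta)\le\Psi(\xi,\eta')-\Psi(\xi,\eta)-\tfrac14(\eta'-\eta)^2\le-\tfrac14(\eta'-\eta)^2.
\]
Multiplying by $|\eta'-\eta|^{\gamma-2}g(\xi,\eta')$ and integrating, we find $\p_\eta\Psi\,F[g]\le-\frac14d$. So the first two terms on the right of \eqref{e:Psidot} can be discarded at this point. The term $\frac14\cD$ is canceled by Lemma \ref{l:bulk}. Hence
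\[
\dot S\le-c\sigma(\eta^2+|\xi|+E)+CU^2,
\]
and the conclusion follows from \eqref{e:Psi} and $\cE\asymp E$.
\end{proof}

\subsection{Proof of Theorems \ref{t:beam} and \ref{t:main}(ii)}

For $k\in\{2,4\}$ and $U$ small, the function $y=U^{k+\theta}$ satisfies
\[
\dot y=-(k+\theta)U^k\ge-cU^{k-\theta}+CU^k=-c\sigma y+CU^k.
\]
By \eqref{e:layer} and \eqref{e:Psi}, at time $t=\delta$ we have $\cE\le C\delta$ and $S\le C\delta+CU^4$. Choose $\delta$ so small that $\cE\le U^{4+\theta}$ and $S\le U^{2+\theta}$ at this time. Lemmas \ref{l:bulk} and \ref{l:sup} propagate both inequalities to $[\delta,t_1]$. It follows that
\[
E\le CU^{4+\theta}\le\tfrac12U^4,\qquad \eta^2+|\xi|\le CU^{2+\theta}\le\tfrac12U^2\quad\text{on }\supp g(t).
\]
Thus \eqref{e:B1}--\eqref{e:B3} hold strictly on $[0,t_1]$. By continuity, they hold for all $t<\min\{T,T^*\}$.

According to \eqref{e:B1}, the mass $\mu$ of the cluster occupies a set of area at most $4U^3$. Therefore
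\[
\|f(t)\|_{L^\infty}\ge\frac\mu{4U(t)^3},\qquad t<\min\{T,T^*\}.
\]
Since $U(t)\to0$ as $t\uparrow T$, we must have $T^*\le T$. Proposition \ref{p:cont} then gives \eqref{e:blow}.

The datum $h_0$ is any nonzero admissible function, and $\mu$ is arbitrarily small. This proves the density statement in Theorem \ref{t:beam}. Taking $h_0$ of small mass, we obtain Theorem \ref{t:main}(ii) for $2<\gamma<4$. \qed

\section{Blowup in Dimension $n\ge2$}\label{s:nd}

We prove Theorem \ref{t:nd} by means of solutions that depend on a single space variable. Write $x=(x_1,x_-)$ and $v=(v_1,v_-)$, and let $\mathbf e_1$ be the first coordinate vector.

\subsection{Reduction to Planar Solutions}

Identity \eqref{e:sym} holds for vector fields $\phi$, with scalar products. The proof of Proposition \ref{p:local} applies to \eqref{e:nd} with the ball $|v|\le R$ in place of $I$. It requires only bounded derivatives of the datum, and no decay in $x$. By uniqueness, the evolution preserves the class of \emph{planar} functions, meaning those that are independent of $x_-$ and even in $v_-$. The argument for \eqref{e:L1} shows that two smooth solutions which agree initially on $|x|\le L$ agree on $|x|\le L-Rt$.

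Suppose that a planar solution, compactly supported in $(x_1,v)$, has a finite lifespan $T^*$. Its $W^{1,\infty}$ norm is then unbounded on a fixed bounded neighborhood of $x=0$. Multiply its datum by a cutoff in $x_-$ that equals $1$ on a sufficiently large ball. The new solution agrees with the planar one on that neighborhood while both exist, so its lifespan is at most $T^*$. It remains to find such a planar solution.

\subsection{Blowup of Planar Solutions}

Masses now refer to the measure $\mathrm dx_1\,\mathrm dv$. Lemma \ref{l:cross} holds with the crossing speed $V_1-w_1$ in place of the factor $V-w$, and with $\nabla\psi$ in place of $\psi'$. In \eqref{e:Lambda}, the constant $\gamma-1$ becomes $\gamma+n-2$.

If $\gamma\le2$, take $f_0=\rho_0(x_1)\chi(v+\mathbf e_1\int_{-\infty}^{x_1}\rho_0)$. Here $\chi$ is a smooth probability density, even in $v_-$, and supported in the ball of radius $M_0/6$ about $M_0\mathbf e_1/2$. The argument of Section \ref{s:wp} applies to $v_1+m$ without change.

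If $2<\gamma<4$, take planar $g_0$ and $h_0$ as in Section \ref{s:collapse}, with $h_0$ supported in $\{v_1\ge6,\ |v|\le R\}$. Read every velocity range $[a,b]$ for the beam as $\{v_1\ge a,\ |v|\le b\}$. By symmetry, $\bV$ and $F[h](x,\bV,t)$ are parallel to $\mathbf e_1$. The changes to the proof are as follows.
\begin{itemize}
\item In Lemma \ref{l:basic}, the quantity to minimize is $v_1+m/\mu_0$.

\item In Lemma \ref{l:shadow}, equation \eqref{e:H} becomes $z_1\p_mH=\diver_z(|z|^{\gamma-2}zH)$ on $z_1>0$. It transports $|z|^{\gamma+n-2}H$ along $\mathrm dz/\mathrm dm=-|z|^{\gamma-2}z/z_1$. These curves move toward the origin along rays. Both they and the true velocities are displaced by at most $(R+3)^{\gamma-1}\mu\le1$ by the cluster. The flux $\int z_1H\dd z$ is constant in $m$, and
\[
G=\int|z|^{\gamma-2}z_1H\dd z,\qquad \p_mG=-(\gamma-2)\int|z|^{2\gamma-4}H\dd z.
\]
With $j=\int|v-\bV|(W_1-v_1)g\dd v$, the equations of Step 4 read
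\[
\dot Z=-\frac{|Z|^{\gamma-2}Z}{Z_1}\dot m+O(1+j),\qquad
\frac{\mathrm dh}{\mathrm d\tau}=\Big((\gamma+n-2)\frac{|Z|^{\gamma-2}}{Z_1}\dot m+O(1+j)\Big)h.
\]
The same cancellation occurs for $|Z|^{\gamma+n-2}h$ and $|Z|^{\gamma+n-2}H$. Hence $F[h]=G\mathbf e_1+O(|\eta|+U^2)$.

\item System \eqref{e:core} becomes $\dot\xi=\eta_1$, $\dot\eta=F[g]-K\mathbf e_1+r$. Replace $\xi\eta$ and $K\eta$ by $\xi\eta_1$ and $K\eta_1$, read $\eta^2$ as $|\eta|^2$, and take $\psi(z)=|z|^{q-2}z_1$. Then
\[
z_1\psi\le|z|^q,\qquad \p_1\psi\ge|z|^{q-2},\qquad |\nabla^k\psi|\le C|z|^{q-1-k}\quad(k=0,1,2).
\]
These are the only properties of $\psi$ used in \eqref{e:Psize} and Lemmas \ref{l:P}--\ref{l:sup}.
\end{itemize}
The bootstrap therefore closes as before. The cluster occupies a set of measure at most $CU^{n+2}$ in the variables $(x_1,v)$, which forces $T^*\le T$. This proves Theorem \ref{t:nd}. \qed

\end{document}
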